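\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Kib}{\mathsf K^{\infty,\mathrm b}}
\newcommand{\Kb}{\mathsf K^{\mathrm b}}
\newcommand{\Kp}{\mathsf K^{+,\mathrm b}}
\newcommand{\Km}{\mathsf K^{-,\mathrm b}}
\newcommand{\Kac}{\mathsf K^{\infty,\emptyset}}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
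\newcommand{\Dsg}{\mathsf D_{\mathrm{sg}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\uMod}{\operatorname{\underline{\mathsf{Mod}}}}
\newcommand{\umod}{\operatorname{\underline{\mathsf{mod}}}}
\newcommand{\Proj}{\operatorname{\mathsf{Proj}}}
\newcommand{\pj}{\operatorname{\mathsf{proj}}}
\newcommand{\Inj}{\operatorname{\mathsf{Inj}}}
\newcommand{\Mor}{\operatorname{\mathsf{Mor}}}
\newcommand{\TT}{\mathrm T_2}
\newcommand{\op}{\mathrm{op}}
\newcommand{\NN}{\mathbb N}

\title[Triangles of recollements beyond Gorenstein rings]
{Triangles of recollements beyond Iwanaga-Gorenstein rings}
\author{Claude}
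\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an Iwanaga-Gorenstein ring $R$, the unbounded complexes of projective modules
with bounded homology, taken modulo bounded complexes, form a category which has a
triangle of recollements and is equivalent to the singularity category of $\TT(R)$.
This is a theorem of Iyama, Kato and Miyachi. We determine its range of validity.
For an artin algebra, or a module-finite algebra over a quasi-excellent ring of finite
dimension, it holds if and only if the singularity categories of the algebra and of
its opposite are Hom-finite. For infinitely generated projective modules over an
arbitrary ring, it holds if and only if the corresponding singularity category has
coproducts. In particular it holds for every Nakayama algebra, Gorenstein or not.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

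Let $\cA$ be an abelian category with enough projectives, and let $\cP$ be the
subcategory of projective objects. We write $\Kib(\cP)$ for the homotopy category of
complexes over $\cP$ with bounded homology. Its quotient $(\Kib/\Kb)(\cP)$ by the
bounded complexes contains the three subcategories
\begin{equation}\label{three}
(\Kp/\Kb)(\cP),\qquad (\Km/\Kb)(\cP),\qquad \Kac(\cP),
\end{equation}
given by the bounded below, the bounded above and the acyclic complexes. The second
one is the singularity category $\Dsg(\cA)=\Db(\cA)/\Kb(\cP)$. Iyama, Kato and Miyachi
\cite{IKM} discovered that these subcategories can have the following cyclic symmetry.

\begin{defn}
Two triangulated subcategories $\cU,\cV$ of a triangulated category form a
\emph{stable t-structure} $(\cU,\cV)$ if $\Hom(\cU,\cV)=0$ and each object is an
extension of an object of $\cV$ by an object of $\cU$. A triple $(\cU,\cV,\cW)$ is a
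\emph{triangle of recollements} if $(\cU,\cV)$, $(\cV,\cW)$ and $(\cW,\cU)$ are all
stable t-structures. We say that $\cP$ \emph{satisfies} (TR) if \eqref{three} is a
triangle of recollements in $(\Kib/\Kb)(\cP)$. The same definition is used for the
subcategory of injective objects.
\end{defn}

Let $R$ be an Iwanaga-Gorenstein ring, that is, a noetherian ring of finite
self-injective dimension on both sides. The main theorem of \cite{IKM} says that
$\pj R$ satisfies (TR), and that $(\Kib/\Kb)(\pj R)$ is equivalent to the stable
category of Cohen-Macaulay modules over the upper triangular matrix ring $\TT(R)$
\cite[Theorems 2.7, 4.8]{IKM}. By the theorem of Buchweitz and Happel \cite{Bu,Ha},
this stable category is $\Dsg(\fmod\TT(R))$. If $R$ has an injective resolution by
bimodules, the analogous statements hold for $\Proj R$ and $\Inj R$
\cite[Theorems 5.1, 5.6, Corollary 5.11]{IKM}.

The extensions of this theorem that we know of keep total acyclicity as their basic
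ingredient. They either work over a Frobenius category \cite[Section 6]{IKM}, or admit
only complexes whose tails are totally acyclic, as J\o rgensen and Kato do \cite{JK}.
In the other direction, the totally acyclic complexes exhaust the singularity category
only in the Gorenstein situation \cite{Be,BJO}. One may therefore expect that (TR)
characterizes Gorenstein rings. This turns out to be true for commutative rings
(Corollary \ref{comm}) and false in general. Our aim is to find the exact condition.

We first show that the two conclusions of the theorem cannot be separated. Let
$\Mor\cA$ be the category of morphisms of $\cA$, so that
$\Mor(\Mod R)\simeq\Mod\TT(R)$.

\begin{thm}[Theorem \ref{criterion}]\label{thmA}
There is a canonical triangle functor
\[\Phi:(\Kib/\Kb)(\cP)\to\Dsg(\Mor\cA),\]
and it is an equivalence if and only if $\cP$ satisfies {\rm(TR)}.
\end{thm}

Our first main result is the following (Theorems \ref{noether}, \ref{injective}).
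A $k$-linear category is called \emph{Hom-finite} if its Hom-sets are finitely
generated $k$-modules.

\begin{thm}\label{thmB}
Let $k$ be a quasi-excellent commutative noetherian ring of finite Krull dimension, and
let $A$ be a $k$-algebra which is finitely generated as a $k$-module. For instance,
$A$ may be any artin algebra. Then the following are equivalent.
\begin{enumerate}
\item $\pj A$ satisfies {\rm(TR)}.
\item $\Proj A$ satisfies {\rm(TR)}.
\item $\Dsg(\fmod A)$ and $\Dsg(\fmod A^{\op})$ are Hom-finite.
\end{enumerate}
In this case $\Inj A$ also satisfies {\rm(TR)}, and there are triangle equivalences
\begin{gather*}
(\Kib/\Kb)(\pj A)\simeq\Dsg(\fmod\TT(A)),\\
(\Kib/\Kb)(\Proj A)\simeq\Dsg(\Mod\TT(A))\simeq(\Kib/\Kb)(\Inj A).
\end{gather*}
\end{thm}

Condition (3) is much weaker than the Gorenstein condition. It holds for all Nakayama
algebras, and for all one-point extensions of finite-dimensional Iwanaga-Gorenstein
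algebras (Section \ref{secex}). In \cite{IKM} the third stable t-structure is
constructed in $\Kib(\pj R)$, before the bounded complexes are factored out. In our
examples it may exist only in the quotient, so a different argument is needed.

For infinitely generated modules we need no hypothesis on the ring. Our second main
result is the following (Theorem \ref{big}).

\begin{thm}\label{thmC}
Let $R$ be any ring. Then $\Proj R$ satisfies {\rm(TR)} if and only if
$\Db(\Mod R)/\Kb(\Proj R)$ has coproducts. Dually, $\Inj R$ satisfies {\rm(TR)} if and
only if $\Db(\Mod R)/\Kb(\Inj R)$ has products.
\end{thm}

Both results come from a study of the syzygy functor $\Omega$. Finite self-injective
dimension on one side implies that $\Omega$ is fully faithful on high syzygies. We
replace this by a weaker property, being \emph{eventually fully faithful}
(Definition \ref{eff}), which gives the following extension of the theorem of
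\cite{IKM} within the class of all noetherian rings (Theorem \ref{twosided}).

\begin{thm}\label{thmD}
Let $R$ be a noetherian ring. If $\Omega$ is eventually fully faithful on both
$\umod R$ and $\umod R^{\op}$, then $\pj R$ and $\pj R^{\op}$ satisfy {\rm(TR)}.
\end{thm}

One side does not suffice in Theorem \ref{thmD}, by a recent example of Shaul
\cite{Sha}. We have not been able to decide whether one side suffices in Theorem
\ref{thmB}(3). A positive answer would imply the Gorenstein symmetry conjecture for
artin algebras (Remark \ref{oneside}). We also do not know whether the hypothesis on
$k$ can be dropped for noncommutative $A$. It enters only through Lemma \ref{ann}.

\medskip
\noindent{\bf Conventions }
Modules are right modules, and noetherian means two-sided noetherian. We use $\Mod R$,
$\fmod R$, $\Proj R$, $\pj R$ and $\Inj R$ for the categories of all, finitely
generated, projective, finitely generated projective and injective modules. An
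underline indicates the stable category modulo projectives. Subcategories are full and
closed under isomorphisms, and $\im F$ is the essential image of a functor $F$. The
translation functor is $\Sigma$, and the \emph{fibre} of a morphism is $\Sigma^{-1}$ of
its cone. For a complex $X$, the brutal truncations are $\tau_{\ge n}X$ and
$\tau_{\le n}X$, and $C^nX$ is the cokernel of $X^{n-1}\to X^n$. Numbers quoted from
\cite{IKM} refer to the arXiv version.

\section{The comparison functor}\label{seccomp}

In this section we construct $\Phi$ and reduce (TR) to a property of acyclic
complexes. We fix $\cA$ and $\cP$ as above, put $\cT=(\Kib/\Kb)(\cP)$, and denote the
subcategories \eqref{three} by $\cU$, $\cV$, $\cW$ in this order. We identify $\cV$
with $\cS=\Dsg(\cA)$.

By \cite[Theorem 2.4]{IKM}, the pairs $(\cU,\cV)$ and $(\cV,\cW)$ are always stable
t-structures in $\cT$. The triangles for the first pair are
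$\tau_{\ge1}X\to X\to\tau_{\le0}X\to\Sigma\tau_{\ge1}X$. Thus the left adjoint of the
inclusion $\cV\to\cT$ restricts to a triangle functor
\[\sigma:\cW\to\cS,\qquad \sigma X=\tau_{\le0}X .\]
For every $n$ we have $\sigma X\cong\tau_{\le n}X\cong\Sigma^{-n}C^nX$ in $\cS$.

Next we consider the abelian category $\Mor\cA$. Let $s,t:\Mor\cA\to\cA$ take a
morphism to its source and its target, and put
\[uM=(M\xrightarrow{1}M),\qquad vM=(0\to M),\qquad wM=(M\to0).\]
These five functors are exact, and $(v,t)$, $(t,u)$, $(u,s)$, $(s,w)$ are adjoint
pairs. The category $\Mor\cA$ has enough projectives, namely the objects
$uP\oplus vQ$ with $P,Q\in\cP$, and $wP$ has projective dimension at most one. Hence
the five functors induce adjoint triangle functors between $\cS$ and $\Dsg(\Mor\cA)$.
Since $su$, $tv$ and $sw$ are the identity through the units and counits, $u$, $v$ and
$w$ are fully faithful.

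\begin{lem}\label{mor}
$(\im u,\im v,\im w)$ is a triangle of recollements in $\Dsg(\Mor\cA)$.
\end{lem}

\begin{proof}
The three orthogonality conditions follow by adjunction from $sv=0$ and $tw=0$. Each
object $\alpha$ has a triangle $vt\alpha\to\alpha\to ws\alpha\to\Sigma vt\alpha$. In
particular $\im v$ is the kernel of $s$, and $\im w$ is the kernel of $t$. So the cone
of $us\alpha\to\alpha$ lies in $\im v$, and the fibre of $\alpha\to ut\alpha$ lies in
$\im w$.
\end{proof}

\begin{prop}\label{Phi}
The assignment $X\mapsto(\tau_{\ge1}X\hookrightarrow X)$ induces a triangle functor
$\Phi:\cT\to\Dsg(\Mor\cA)$. We have $\Phi(\cU)\subseteq\im u$, and there are
isomorphisms of functors $\Phi|_{\cV}\cong v$ and $\Phi|_{\cW}\cong\Sigma^{-1}w\sigma$.
\end{prop}

\begin{proof}
For a complex $X$ over $\cP$ with bounded homology, $\Phi X$ is a complex over
$\Mor\cA$ with bounded homology. There are exact sequences, natural in $X$,
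\[0\to vX\to\Phi X\to w\tau_{\ge1}X\to0,\qquad
0\to\Phi X\to uX\to w\tau_{\le0}X\to0 .\]
If $X$ is bounded or contractible, then $X$ and $\tau_{\ge1}X$ are homotopy equivalent
to bounded complexes over $\cP$. So $\Phi X$ is zero in $\Dsg(\Mor\cA)$. Moreover
$\Phi$ takes degreewise split exact sequences to exact sequences. Therefore it induces
a triangle functor on $\Kib(\cP)$, see \cite{KV}, and then on $\cT$. The first sequence
gives $\Phi X\cong vX$ when $X$ is bounded above. The second gives $\Phi X\cong uX$
when $X$ is bounded below, and $\Phi X\cong\Sigma^{-1}w\sigma X$ when $X$ is acyclic.
\end{proof}

\begin{thm}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item $\cP$ satisfies {\rm(TR)}.
\item $\sigma:\Kac(\cP)\to\Dsg(\cA)$ is an equivalence.
\item $\Phi$ is an equivalence.
\end{enumerate}
Moreover, if $\sigma$ is fully faithful, then so is $\Phi$.
\end{thm}

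\begin{proof}
(1)$\Rightarrow$(2). The functor $\sigma$ is the composite
$\cW\to\cT/\cU\to\cV$. These two functors are equivalences because $(\cW,\cU)$ and
$(\cU,\cV)$ are stable t-structures \cite[Proposition 1.2]{IKM}.

(2)$\Rightarrow$(3). We use \cite[Corollary 1.15]{IKM}, applied to the opposite
categories. It says that a triangle functor which respects two consecutive stable
t-structures $(\cU,\cV)$, $(\cV,\cW)$ is fully faithful, or an equivalence, if its
restrictions to $\cV$ and $\cW$ are so. By Lemma \ref{mor} and Proposition \ref{Phi}
this gives (3), as well as the last assertion.

(3)$\Rightarrow$(1). The equivalence $\Phi$ identifies $\cV$ with $\im v$. So it
identifies the left and right orthogonals $\cU$ and $\cW$ of $\cV$ with $\im u$ and
$\im w$. Now apply Lemma \ref{mor}.
\end{proof}

\section{Eventually invertible functors}\label{secev}

If an endofunctor has a left adjoint and both are fully faithful, then both are
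equivalences. In this section we prepare an eventual version of this fact. Let
$\Omega$ be an additive endofunctor of an additive category $\cC$. For objects $M,N$
we denote by $V(M,N)$ the direct system
\[V_n(M,N)=\cC(\Omega^nM,\Omega^nN)\qquad(n\ge0),\]
whose transition maps are given by $\Omega$. Let $\cC_\Omega$ be the category with the
same objects as $\cC$ and with $\cC_\Omega(M,N)=\varinjlim V(M,N)$, and let
$q:\cC\to\cC_\Omega$ be the canonical functor. Then $\Omega$ induces a fully faithful
endofunctor of $\cC_\Omega$, again written $\Omega$, and $q\Omega=\Omega q$.

\begin{defn}\label{eff}
We call $\Omega$ \emph{eventually fully faithful} if there is $d\ge0$ such that the
following hold for all $M,N\in\cC$.
\begin{itemize}
\item[(F1)] If $f\in\cC(M,N)$ and $qf=0$, then $\Omega^df=0$.
\item[(F2)] The map $V_d(M,N)\to\cC_\Omega(M,N)$ is surjective.
\end{itemize}
We call $\Omega$ \emph{eventually invertible} if, in addition, it induces an
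autoequivalence of $\cC_\Omega$.
\end{defn}

\begin{lem}\label{retract}
Let $\Omega$ be eventually fully faithful, and put $e=2d$. There is an additive
functor $r:\cC_\Omega\to\cC$ with $rq=\Omega^e$ and $r\Omega=\Omega r$. In particular,
$qM\cong qN$ implies $\Omega^eM\cong\Omega^eN$.
\end{lem}

\begin{proof}
Put $rM=\Omega^eM$. A morphism $g\in\cC_\Omega(M,N)$ has a representative
$f\in V_d(M,N)$ by (F2), and we put $rg=\Omega^df$. By (F1), applied to the objects
$\Omega^dM$ and $\Omega^dN$, this does not depend on $f$. Representatives can be added
and composed, and $\Omega f$ represents $\Omega g$. This gives the assertions.
\end{proof}

\begin{prop}\label{adjoint}
Suppose that $\Omega$ has a left adjoint $\mho$.
\begin{enumerate}
\item If $\Omega$ is eventually invertible, then $\mho$ is eventually fully faithful.
\item If $\mho$ is eventually fully faithful, then there is $e\ge0$ such that, for all
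$M\in\cC$ and $m\ge0$, the object $\Omega^eM$ is a retract of an object of
$\im\Omega^m$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By adjunction and the Yoneda lemma, morphisms $g:\mho^nM\to\mho^nN$ correspond
bijectively to natural transformations
$g^*:\cC(N,\Omega^n-)\to\cC(M,\Omega^n-)$. We have $(\mho^mg)^*=g^*\Omega^m$. Take $e$
and $r$ from Lemma \ref{retract}, and consider the functors $H_M=\cC(M,r-)$ on
$\cC_\Omega$. Since $\Omega^n$ is an autoequivalence of $\cC_\Omega$, each natural
transformation $H_N\Omega^n\to H_M\Omega^n$ is $\phi\Omega^n$ for a unique
$\phi:H_N\to H_M$.

Let $f:M\to N$ satisfy $\mho^nf=0$. Then $f^*r\Omega^n=f^*\Omega^nr=0$, and so
$f^*r=0$. Hence $(\mho^ef)^*=f^*rq=0$. This proves (F1) for $\mho$, with $e$ in place
of $d$.

Let $g:\mho^nM\to\mho^nN$. Since $\Omega^nr=r\Omega^n$, we have $g^*r=\phi\Omega^n$ for
some $\phi:H_N\to H_M$. Since $rq=\Omega^e$, we have $\phi q=h^*$ for some
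$h:\mho^eM\to\mho^eN$. Then
\[(\mho^nh)^*=\phi q\Omega^n=\phi\Omega^nq=g^*rq=g^*\Omega^e=(\mho^eg)^* .\]
So $h$ and $g$ have the same class in $\cC_\mho(M,N)$. This proves (F2).

(2) Take $e$ from Lemma \ref{retract} for $\mho$. Put $L=\Omega^eM$, and let
$\eta:L\to\Omega^m\mho^mL$ be the unit. By the triangle identity, $\mho^m\eta$ is a
split monomorphism. Hence $\eta$ becomes a split monomorphism in $\cC_\mho$, and by
Lemma \ref{retract} the morphism $\mho^e\eta$ is a split monomorphism in $\cC$. Thus
$\cC(\mho^e\eta,M)$ is surjective. By adjunction, $\cC(\eta,L)$ is surjective, which
means that $\eta$ splits.
\end{proof}

\section{Acyclic complexes and the syzygy functor}\label{secsyz}

We now take for $\Omega$ the syzygy functor on $\cC=\underline{\cA}$, and relate
Definition \ref{eff} to the functor $\sigma$. The categories $\cS$ and $\cW$ are known
as the stabilization and the costabilization of $\cC$ \cite{Be}. We need the following
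part of this description, see \cite{KV} and \cite[Section 3]{Be}. The canonical functor
$q:\cC\to\cS$ satisfies $q\Omega\cong\Sigma^{-1}q$, and
\[\cS(qM,qN)\cong\varinjlim\cC(\Omega^nM,\Omega^nN).\]
For each $x\in\cS$ we have $\Sigma^{-n}x\in\im q$ for $n\gg0$. Thus $\cC_\Omega$ is
equivalent to $\im q$, and $\Omega$ induces an autoequivalence of $\cC_\Omega$ if and
only if $\im q=\cS$.

\begin{prop}\label{ff}
If $\Omega$ is eventually fully faithful, then $\sigma$ is fully faithful.
\end{prop}

\begin{proof}
Let $X,Y\in\cW$, and let $H_n$ be the group of homotopy classes of chain maps
$X\to\tau_{\le n}Y$. These groups form a tower, and there are compatible maps
\[\pi_n:H_n\to\cT(X,\tau_{\le n}Y)\cong\cS(\sigma X,\sigma Y).\]
A chain map $f:X\to\tau_{\le n}Y$ induces $C^if:C^iX\to C^iY$ for $i\le n$. In $\cC$ we
can identify $C^{i-1}f$ with $\Omega C^if$, and $\pi_n(f)$ corresponds to $qC^nf$.

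Since $C^nX$ and $C^nY$ are $d$-th syzygies, (F2) shows that each morphism
$qC^nX\to qC^nY$ comes from a morphism $C^nX\to C^nY$. The latter lifts to a chain map.
Hence $\pi_n$ is surjective.

We claim that the kernel of $\pi_{n+d+1}$ is sent to zero in $H_n$. Let $f$ be in this
kernel. By (F1), $C^{n+1}f$ factors through a projective object. So it is the composite
of some $a:C^{n+1}X\to Y^{n+1}$ with the projection $Y^{n+1}\to C^{n+1}Y$. Let
$p:X^{n+1}\to C^{n+1}X$ be the projection. Then $f^{n+1}-ap$ takes values in the image
of the differential $\partial$, so it equals $\partial h^{n+1}$ for some
$h^{n+1}:X^{n+1}\to Y^n$. It follows that $\partial(f^n-h^{n+1}\partial)=0$. As $Y$ is
acyclic, we find successively $h^i:X^i\to Y^{i-1}$ with
$f^i=\partial h^i+h^{i+1}\partial$ for all $i\le n$. This proves the claim.

Consequently $\varprojlim H_n\cong\cS(\sigma X,\sigma Y)$ and $\varprojlim^1H_n=0$. The
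same holds for the tower $H'_n$ obtained by replacing $X$ with $\Sigma X$. The complex
$\Hom^\bullet(X,Y)$ is the inverse limit of the complexes
$\Hom^\bullet(X,\tau_{\le n}Y)$, with surjective transition maps. The Milnor sequence
\[0\to{\varprojlim}^1H'_n\to\cW(X,Y)\to\varprojlim H_n\to0\]
completes the proof.
\end{proof}

The next result describes the image of $\sigma$. To handle direct summands we use the
objects $x\oplus\Sigma x$, as in Thomason's work on dense subcategories \cite{Th}.

\begin{prop}\label{image}
Let $\Omega$ be eventually fully faithful. For $x\in\cS$ the following are equivalent.
\begin{itemize}
\item[(a)] $x\in\im\sigma$.
\item[(b)] $\Sigma^nx\in\im q$ for all $n$.
\item[(c)] $\Sigma^nx$ is a direct summand of an object of $\im q$ for all $n$.
\end{itemize}
In particular $\im\sigma$ is a thick subcategory of $\cS$, and $\cP$ satisfies
{\rm(TR)} if and only if $\Omega$ is eventually invertible.
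\end{prop}

\begin{proof}
Since $\Sigma^n\sigma X\cong qC^nX$, (a) implies (b), and (b) implies (c).

(b)$\Rightarrow$(a). Choose $M_n$ with $qM_n\cong\Sigma^nx$ for $n\ge0$, and put
$N_n=\Omega^eM_n$. As $q\Omega M_{n+1}\cong qM_n$, Lemma \ref{retract} gives
$\Omega N_{n+1}\cong N_n$ in $\cC$. So there are exact sequences
$0\to K_n\to P_{n+1}\to N_{n+1}\to0$ and isomorphisms
$K_n\oplus Q_n\cong N_n\oplus Q'_n$ in $\cA$, with $P_{n+1},Q_n,Q'_n\in\cP$. They give
exact sequences
\[0\to N_n\oplus Q'_n\to P_{n+1}\oplus Q_n\oplus Q'_{n+1}\to N_{n+1}\oplus Q'_{n+1}\to0.\]
Splicing these with a projective resolution of $N_0\oplus Q'_0$, we obtain $X\in\cW$
with $\sigma X\cong qN_0\cong\Sigma^{-e}x$. Hence $x\in\im\sigma$.

(c)$\Rightarrow$(b). We first observe:
\begin{itemize}
\item[$(*)$] if $z$ is the fibre of a morphism in $\im q$, then $\Sigma^{-d}z\in\im q$.
\end{itemize}
Indeed, by (F2) the $(-d)$-th translate of this morphism is isomorphic to $qf$ for a
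morphism $f$ of $\cA$. Adding a projective object to the source, we may assume that $f$
is an epimorphism. Then $\Sigma^{-d}z\cong q\operatorname{Ker}f$.

Write $\Sigma^nx\oplus y\cong qL$. The idempotent of $qL$ with image $y$ has fibre
$\Sigma^{n-1}(x\oplus\Sigma x)$. By $(*)$, the object $x\oplus\Sigma x$ satisfies (b),
and so it lies in $\im\sigma$. This subcategory is triangulated by Proposition
\ref{ff}. The morphism $\Sigma^m(x\oplus\Sigma x)\to x\oplus\Sigma^mx$ given by the
identity of $\Sigma^mx$ has cone $x\oplus\Sigma^{m+2}x$. By induction,
$x\oplus\Sigma^mx\in\im\sigma$ for all odd $m>0$. Given $n$, choose an odd $m>0$ with
$\Sigma^{n-m}x\in\im q$. Then $\Sigma^nx$ is the fibre of the projection
$\Sigma^{n-m}(x\oplus\Sigma^mx)\to\Sigma^{n-m}x$, which is a morphism in $\im q$. So
$\Sigma^{n-d}x\in\im q$ by $(*)$. Since $n$ is arbitrary, (b) follows.

Condition (c) shows that $\im\sigma$ is thick. Condition (b) shows that $\sigma$ is
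dense if and only if $\im q=\cS$. So the last assertion follows from Proposition
\ref{ff} and Theorem \ref{criterion}.
\end{proof}

Let $R$ be a noetherian ring. The transpose $\Tr$ is a duality between $\umod R$ and
$\umod R^{\op}$, and $\mho=\Tr\Omega\Tr$ is left adjoint to $\Omega$ on $\umod R$
\cite{AB,AR}. We obtain the main result of this section.

\begin{thm}\label{twosided}
For a noetherian ring $R$, the following are equivalent.
\begin{enumerate}
\item $\Omega$ is eventually invertible on $\umod R$.
\item $\Omega$ is eventually fully faithful on $\umod R$ and on $\umod R^{\op}$.
\item $\Omega$ is eventually invertible on $\umod R^{\op}$.
\end{enumerate}
In this case $\pj R$ and $\pj R^{\op}$ satisfy {\rm(TR)}.
\end{thm}

\begin{proof}
Through $\Tr$, the functor $\Omega$ is eventually fully faithful on $\umod R^{\op}$ if
and only if $\mho$ is so on $\umod R$. Thus (1) implies (2) by Proposition
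\ref{adjoint}(1). Assume (2), and let $M\in\fmod R$. By Proposition \ref{adjoint}(2),
$\Sigma^{m-e}qM$ is a direct summand of an object of $\im q$ for every $m\ge0$. So
$qM\in\im\sigma$ by Proposition \ref{image}. Hence $\sigma$ is dense, and (1) holds.
The equivalence of (2) and (3) follows by symmetry, and the last assertion follows from
Proposition \ref{image}.
\end{proof}

\begin{rem}\label{oneside}
Let $R$ be noetherian, and suppose that $R_R$ has finite injective dimension $d$. Then
$\Ext^1_R(\Omega^nM,R)=0$ for $n\ge d$, so that $V_n(M,N)\to V_{n+1}(M,N)$ is bijective
for $n\ge d$ \cite{AB}. Hence $\Omega$ is eventually fully faithful on $\umod R$. In
particular Theorem \ref{twosided} applies to all Iwanaga-Gorenstein rings.

Suppose in addition that $\pj R$ satisfies (TR). Every acyclic complex over $\pj R$ is
totally acyclic, since $R_R$ has finite injective dimension. For each $M\in\fmod R$ we
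have $qM\cong qC^0X$ for such a complex $X$, and so $\Omega^eM$ is totally reflexive by
Lemma \ref{retract}. A noetherian ring over which the Gorenstein dimensions of the
finitely generated right modules are bounded is Iwanaga-Gorenstein
\cite[Theorem 1.4]{HH}. Thus $R$ is Iwanaga-Gorenstein.

Shaul \cite{Sha} has constructed a noetherian ring whose self-injective dimension is
finite on exactly one side. So both sides are needed in Theorem \ref{twosided}(2). For
an artin algebra $A$ with $A_A$ of finite injective dimension, $\Dsg(\fmod A)$ is
Hom-finite by (F2). So if one side sufficed in Theorem \ref{thmB}(3), then $A$ would be
Iwanaga-Gorenstein, as the Gorenstein symmetry conjecture predicts.
\end{rem}

\section{Coproducts in the singularity category}\label{secbig}

Throughout this section we assume that $\cA$ has exact coproducts. The two cases of
interest are $\Mod R$ and $(\Mod R)^{\op}$. We show that the uniform bounds in
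Definition \ref{eff} are then forced by (TR).

For a set $I$, the functor $M\mapsto M^{(I)}$ is exact and preserves projectives. So it
induces a triangle functor $x\mapsto x^{(I)}$ on $\cS$, with natural morphisms
$\epsilon_i:x\to x^{(I)}$ for $i\in I$. These need not make $x^{(I)}$ a coproduct in
$\cS$. We measure the failure by the maps
\[\theta_{x,y}:\cS(x^{(\NN)},y)\to\cS(x,y)^{\NN},\qquad h\mapsto(h\epsilon_i)_i .\]
We have $V_n(M^{(I)},N)=V_n(M,N)^I$. Any pair $(x,y)$ is isomorphic to a pair $(qM,qN)$
after a common translation. Therefore there is a direct system $V$, depending only on
$x$ and $y$, such that
\begin{equation}\label{power}
\cS(x^{(I)},y)\cong\varinjlim V_n^{I}
\end{equation}
for all sets $I$, compatibly with restriction to subsets.

\begin{defn}
A direct system $V_0\to V_1\to\cdots$ of abelian groups with limit $V_\infty$ is
\emph{essentially constant} if the following hold.
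\begin{itemize}
\item[(i)] $V_n\to V_\infty$ is surjective for some $n$.
\item[(ii)] For each $n$, the kernel of $V_n\to V_\infty$ is sent to zero in some $V_m$.
\end{itemize}
\end{defn}

\begin{lem}\label{theta}
\begin{enumerate}
\item $\theta_{qM,qN}$ is bijective if and only if $V(M,N)$ is essentially constant.
\item $\Omega$ is eventually fully faithful if and only if $\theta_{x,y}$ is bijective
for all $x,y\in\cS$.
\item In {\rm(2)} it suffices to let $x$ and $y$ run through two classes, each of which
is closed under $\Sigma^{\pm1}$ and generates $\cS$ as a thick subcategory.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map in question is $\varinjlim V_n^{\NN}\to V_\infty^{\NN}$ for $V=V(M,N)$.
Clearly (i) makes it surjective and (ii) makes it injective. If (i) fails, choose
$a_i\in V_\infty$ outside the image of $V_i$ for each $i$. Then $(a_i)$ is not in the
image. If (ii) fails for $n$, choose $a_i$ in the kernel of $V_n\to V_\infty$ with
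nonzero image in $V_{n+i}$. Then $(a_i)$ gives a nonzero element of the kernel.

(2) If $\Omega$ is eventually fully faithful, then every $V(M,N)$ is essentially
constant. Conversely, suppose that $\Omega$ is not eventually fully faithful. For each
$i\in\NN$ choose a pair $(M_i,N_i)$ for which (F1) or (F2) fails with $d=i$. Put
$M=\coprod M_i$ and $N=\coprod N_i$. Every $V(M_i,N_i)$ is a retract of $V(M,N)$. If
$V(M,N)$ were essentially constant, then (F1) and (F2) would hold for $(M,N)$, and
hence for all $(M_i,N_i)$, for every sufficiently large $d$. This is a contradiction.
Now apply (1).

(3) In each variable $\theta$ is a morphism of cohomological functors, so this follows
from the five lemma.
\end{proof}

\begin{thm}\label{big}
Let $\cA$ be an abelian category with enough projectives and exact coproducts. The
following are equivalent.
\begin{enumerate}
\item $\cP$ satisfies {\rm(TR)}.
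\item $\Dsg(\cA)$ has coproducts.
\item $\Omega$ is eventually invertible on $\underline{\cA}$.
\item $(\Kib/\Kb)(\cP)$ has coproducts.
\end{enumerate}
In this case $\Mor\cA$ satisfies these conditions too.
\end{thm}

\begin{proof}
(3)$\Rightarrow$(1) is part of Proposition \ref{image}. (1)$\Rightarrow$(2) follows
from Theorem \ref{criterion}, since $\cW$ has coproducts.

(2)$\Rightarrow$(3). Let $I$ be an uncountable set. If $I$ is a countable union of
subsets, then one of them is uncountable. So \eqref{power} has two consequences, for
all $x,y\in\cS$.
\begin{itemize}
\item[($\alpha$)] For any family $(g_i:x\to y)_{i\in I}$ there are an uncountable
$J\subseteq I$ and $g:x^{(J)}\to y$ with $g\epsilon_i=g_i$ for $i\in J$.
\item[($\beta$)] If $h:x^{(I)}\to y$ satisfies $h\epsilon_i=0$ for all $i$, then $h$
vanishes on $x^{(J)}$ for some uncountable $J\subseteq I$.
\end{itemize}
Let $(\iota_i:x\to c)_{i\in I}$ be a coproduct in $\cS$, and let $\mu:c\to x^{(I)}$ be
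defined by $\mu\iota_i=\epsilon_i$. By ($\alpha$) there are an uncountable
$J\subseteq I$ and $\lambda:x^{(J)}\to c$ with $\lambda\epsilon_i=\iota_i$ for $i\in J$.
Apply ($\beta$) to the difference of $\mu\lambda$ and the inclusion
$x^{(J)}\to x^{(I)}$. After shrinking $J$ to a countably infinite subset, we may assume
that this difference is zero. Then $\pi\mu\lambda=1$, where $\pi:x^{(I)}\to x^{(J)}$ is
the projection.

We identify $J$ with $\NN$ and show that $\theta_{x,y}$ is bijective. Given
$(g_i:x\to y)_{i\in J}$, there is $g:c\to y$ with $g\iota_i=g_i$ for $i\in J$, and
$g\lambda$ is a preimage. If $h:x^{(J)}\to y$ satisfies $h\epsilon_i=0$ for all
$i\in J$, then $h\pi\mu\iota_i=0$ for all $i\in I$. So $h\pi\mu=0$, and
$h=h\pi\mu\lambda=0$. By Lemma \ref{theta}, $\Omega$ is eventually fully faithful.

For $x\in\cS$, let $z$ be the coproduct of all $\Sigma^nx$ with $n\in\mathbb Z$. Then
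$\Sigma z\cong z$, and hence $z\in\im q$. So $x$ satisfies condition (c) of Proposition
\ref{image}. Therefore $\im q=\cS$, and (3) holds.

Assume that (1)--(3) hold, and consider $\Mor\cA$. Its singularity category is
generated by $\im u$ and $\im v$, by Lemma \ref{mor}. By adjunction,
$\theta_{ux,\alpha}$ and $\theta_{vx,\alpha}$ are identified with $\theta_{x,s\alpha}$
and $\theta_{x,t\alpha}$. So the syzygy functor of $\Mor\cA$ is eventually fully
faithful by Lemma \ref{theta}. The functors $u$ and $v$ preserve acyclic complexes of
projectives. Hence the thick subcategory $\im\sigma$ of $\Dsg(\Mor\cA)$ contains
$\im u$ and $\im v$, and it is the whole category. Thus $\Mor\cA$ satisfies (1)--(3).
In particular $\cT\simeq\Dsg(\Mor\cA)$ has coproducts, which is (4).

(4)$\Rightarrow$(2) holds because the inclusion $\cV\to\cT$ has a left adjoint.
\end{proof}

Theorem \ref{thmC} is the case of $\Mod R$ and of $(\Mod R)^{\op}$.

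\begin{rem}\label{IG}
Let $R$ be Iwanaga-Gorenstein. Then $\Kb(\Proj R)$ and $\Kb(\Inj R)$ coincide in
$\Db(\Mod R)$. The common quotient is equivalent to the stable categories of Gorenstein
projective and of Gorenstein injective modules, see \cite[Section 6]{Be}. So it has
coproducts and products. The same applies to $\TT(R)$. Thus Theorems \ref{criterion}
and \ref{big} give \cite[Theorems 5.1, 5.6, Corollary 5.11]{IKM} without the bimodule
resolution of $R$. This special case can also be deduced from \cite[Section 6]{IKM}.
\end{rem}

Finally we pass from large modules to finitely generated ones. For a finitely presented
module $M$ and any module $L$, there is an isomorphism, natural in $L$ \cite{AB},
\begin{equation}\label{tor}
\uHom_R(M,\Omega^nL)\cong\Tor^R_{n+1}(L,\Tr M)\qquad(n\ge0).
\end{equation}

\begin{cor}\label{small}
Let $R$ be a right noetherian ring. If $\Proj R$ satisfies {\rm(TR)}, then $\Omega$ is
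eventually invertible on $\umod R$, and $\pj R$ satisfies {\rm(TR)}.
\end{cor}

\begin{proof}
By Theorem \ref{big}, $\Omega$ is eventually invertible on $\uMod R$. Conditions (F1)
and (F2) pass to the subcategory $\umod R$. Let $M\in\fmod R$ and $m\ge0$. There is a
module $L$ with $qM\cong q\Omega^mL$, and so there is an isomorphism
$\Omega^eM\to\Omega^{e+m}L$ in $\uMod R$ by Lemma \ref{retract}. Since $\Tor$ commutes
with direct limits, \eqref{tor} shows that it factors through $\Omega^{e+m}L'$ for a
finitely generated submodule $L'$ of $L$. Thus $\Sigma^mqM$ is a direct summand of
$qL'$ in $\Dsg(\fmod R)$. Now apply Proposition \ref{image}.
\end{proof}

\section{Noether algebras}\label{secnoeth}

In this section $k$ and $A$ are as in Theorem \ref{thmB}. We first show that all
$A$-modules are built in finitely many steps from direct sums of copies of finitely
generated ones. This allows us to deduce (F1) and (F2) from Hom-finiteness. Related
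generation properties appear in \cite{DLM} and in the appendix of \cite{Ko}.

We use Aoki's theorem in the following form, which is established in the proof of
\cite[Main Theorem]{Ao}; see also \cite{DLM}. Let $Z$ be a quasi-excellent commutative
noetherian ring of finite Krull dimension. For $G\in\Db(\fmod Z)$, let $\cG_1$ consist
of the direct summands of coproducts of translates of $G$. Let $\cG_{j+1}$ consist of
the direct summands of those $X$ which have a triangle $X'\to X\to X''\to\Sigma X'$
with $X'\in\cG_1$ and $X''\in\cG_j$. Then there are $G$ and $n\ge1$ such that $\cG_n$
is the whole unbounded derived category of $\Mod Z$.

The next lemma follows the method of Iyengar and Takahashi \cite[Section 3]{IT}. For an
artin algebra it is trivial, with $f=1$ and $n=1$, and Aoki's theorem is not needed.

\begin{lem}\label{ann}
Let $B$ be a prime factor ring of $A$. There are a nonzero central element $f\in B$ and
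$n\ge1$ such that $f\Ext^n_B(M,N)=0$ for all $M,N\in\Mod B$.
\end{lem}

\begin{proof}
The centre $Z$ of $B$ is a domain and is module-finite over $k$. So it is
quasi-excellent of finite dimension. Let $K$ be its field of fractions, and take $G$
and $n$ as above. Since $G\otimes_ZK$ is a finite sum of translates of $K$, there is
$0\ne g\in Z$ such that $g\cdot1_G$ factors through a finite sum of translates of $Z$.

Call a morphism in the derived category a \emph{ghost} if it is zero on homology. We
claim that $g^j$ annihilates every composite $\phi_j\cdots\phi_1$ of $j$ ghosts with
source in $\cG_j$. For $j=1$ this follows from the choice of $g$. For $j>1$, take a
triangle as above with $X'\in\cG_1$ and $X''\in\cG_{j-1}$. Then $g\phi_1$ vanishes on
$X'$, so it factors through a morphism $\psi$ with source $X''$. Since $\phi_2\psi$ is
a ghost, the claim follows by induction. An element of $\Ext^n_Z(M,N)$ is a composite
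of $n$ ghosts. Hence $g^n$ annihilates $\Ext^n_Z$.

There is $0\ne c\in Z$ such that $c\cdot1_B$ factors through a free $Z$-module. Then
$c\Ext^i_Z(P,-)=0$ for all $i>0$ and all projective $B$-modules $P$. By dimension
shifting, $c^{n-1}g^n$ annihilates $\Ext^1_Z(\Omega_B^{n-1}M,-)$ for every $B$-module
$M$.

The algebra $B\otimes_ZK$ is central simple, hence separable over $K$. Clearing
denominators in a separability idempotent, we obtain
$\xi=\sum b_i\otimes b'_i\in B\otimes_ZB$ such that $b\xi=\xi b$ for all $b\in B$ and
$a=\sum b_ib'_i$ is a nonzero element of $Z$. If $\rho$ is a $Z$-linear section of an
epimorphism $p$ of $B$-modules, then $m\mapsto\sum\rho(mb_i)b'_i$ is $B$-linear, and
its composite with $p$ is multiplication by $a$. So $a$ annihilates the kernel of
$\Ext^1_B\to\Ext^1_Z$. Therefore $f=ac^{n-1}g^n$ annihilates
$\Ext^1_B(\Omega_B^{n-1}M,N)=\Ext^n_B(M,N)$.
\end{proof}

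We write $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$.

\begin{lem}\label{gen}
Each of the following classes generates $\Db(\Mod A)$ as a thick subcategory.
\begin{enumerate}
\item The modules $G^{(J)}$, where $G\in\fmod A$ and $J$ is a set.
\item The modules $(G^{(J)})^+$, where $G\in\fmod A^{\op}$ and $J$ is a set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\cG$ be the thick subcategory generated by this class, and suppose that it
does not contain all modules. Choose an ideal $I$ which is maximal such that some
$A/I$-module $M$ is not in $\cG$. If ideals $I_1,I_2$ properly containing $I$ satisfied
$I_1I_2\subseteq I$, then $MI_1$ and $M/MI_1$, and hence $M$, would lie in $\cG$. So
$B=A/I$ is prime. Take $f$ and $n$ from Lemma \ref{ann}.

The canonical morphism $M\to\Sigma^n\Omega_B^nM$ is annihilated by $f$, and it is
invertible in $\Dsg(\Mod B)$. Hence $f\cdot1_M=0$ in $\Dsg(\Mod B)$, and there $M$ is a
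direct summand of the cone $C$ of $f\cdot1_M$. So $M$ lies in the thick subcategory of
$\Db(\Mod B)$ generated by $C$ and $\Proj B$. Projective $B$-modules belong to $\cG$.
The homology of $C$ consists of $B/fB$-modules, so $C\in\cG$ by the maximality of $I$.
Thus $M\in\cG$, a contradiction.

(2) We argue in the same way in $\Db(\Mod B)/\Kb(\Inj B)$, with the morphism
$\Sigma^{-n}\Omega_B^{-n}M\to M$ given by an injective resolution. Every injective
$B$-module is a direct summand of some $(B^{(J)})^+$.
\end{proof}

\begin{prop}\label{homfin}
The following are equivalent.
\begin{enumerate}
\item $\Dsg(\fmod A)$ is Hom-finite.
\item $\Omega$ is eventually fully faithful on $\umod A$.
\item $\Omega$ is eventually fully faithful on $\uMod A$.
\end{enumerate}
In this case, for $G,G'\in\fmod A$ and sets $I,J$, we have in $\cS=\Dsg(\Mod A)$
\begin{equation}\label{sums}
\cS(qG^{(I)},qG'^{(J)})\cong\prod_I\bigoplus_J\cS(qG,qG').
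\end{equation}
\end{prop}

\begin{proof}
(3)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(1) follows from (F2).

Assume (1). The system $V(G,G')$ consists of noetherian $k$-modules and has a finitely
generated limit. So it is essentially constant. Since $\Omega^nG$ is finitely
generated, we have
\[V_n(G^{(I)},G'^{(J)})\cong\prod_I\bigoplus_JV_n(G,G').\]
This system is again essentially constant, and its limit is given by \eqref{sums}. We
may replace $G$ and $G'$ by any of their syzygies. So by Lemma \ref{theta}(1),
$\theta_{x,y}$ is bijective whenever $x$ and $y$ are translates of modules from Lemma
\ref{gen}(1). Now Lemma \ref{theta} gives (3).
\end{proof}

\begin{rem}
Thus Hom-finiteness of $\Dsg(\fmod A)$ alone implies that $\Phi$ is fully faithful,
for $\pj A$ and for $\Proj A$. It also implies that the big finitistic dimension of $A$
is finite, as one sees by applying (F1) to identity morphisms. Compare \cite{Ko}, where
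the finiteness of this dimension for an artin algebra is characterized in terms of
$\Dsg(\fmod A^{\op})$.
\end{rem}

\begin{thm}\label{noether}
The following are equivalent.
\begin{enumerate}
\item $\pj A$ satisfies {\rm(TR)}.
\item $\Proj A$ satisfies {\rm(TR)}.
\item $\Dsg(\fmod A)$ and $\Dsg(\fmod A^{\op})$ are Hom-finite.
\end{enumerate}
If they hold for $A$, then they hold for $A^{\op}$ and for $\TT(A)$.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(3). By Theorem \ref{criterion}, $\sigma$ is an equivalence. So every
morphism $\sigma X\to\sigma Y$ is induced by a chain map, and hence by an element of
the finitely generated $k$-module $\Hom_A(C^0X,C^0Y)$. Thus $\Dsg(\fmod A)$ is
Hom-finite. By Propositions \ref{homfin} and \ref{image}, $\Omega$ is eventually
invertible on $\umod A$. By Theorem \ref{twosided} it is eventually fully faithful on
$\umod A^{\op}$. So $\Dsg(\fmod A^{\op})$ is Hom-finite.

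(3)$\Rightarrow$(2). By Proposition \ref{homfin} and Theorem \ref{twosided}, each
$G\in\fmod A$ satisfies $qG\cong\sigma X$ for some $X\in\Kac(\pj A)$. Then
$qG^{(J)}\cong\sigma(X^{(J)})$ in $\Dsg(\Mod A)$. By Propositions \ref{homfin},
\ref{ff} and \ref{image}, the functor $\sigma:\Kac(\Proj A)\to\Dsg(\Mod A)$ is fully
faithful and has a thick image. It is dense by Lemma \ref{gen}(1).

(2)$\Rightarrow$(1) is Corollary \ref{small}. Finally, condition (3) is symmetric, and
condition (2) passes to $\TT(A)$ by Theorem \ref{big}.
\end{proof}

It remains to treat injective modules. We recall Krause's stabilization functor
$S:\Db(\Mod A)\to\Kac(\Inj A)$ \cite[Sections 4, 5]{Kr}. It takes an injective
resolution and then applies the left adjoint of the inclusion of $\Kac(\Inj A)$ in the
homotopy category of $\Inj A$. It preserves coproducts of modules and annihilates $A$.
The induced functor on $\Dsg(\fmod A)$ is fully faithful, and its image is a set of
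compact generators.

\begin{thm}\label{injective}
Assume that the conditions of Theorem \ref{noether} hold. Then $\Inj A$ satisfies
{\rm(TR)}, and there are triangle equivalences
\[(\Kib/\Kb)(\Proj A)\simeq\Dsg(\Mod\TT(A))\simeq(\Kib/\Kb)(\Inj A).\]
\end{thm}

\begin{proof}
We apply the previous sections to $(\Mod A)^{\op}$. The relevant direct systems are
\[V^{\mathrm{inj}}_n(M,N)=\overline{\Hom}_A(\Omega^{-n}M,\Omega^{-n}N),\]
formed with cosyzygies and with morphisms modulo injectives. We claim that
$V^{\mathrm{inj}}(M,G^+)\cong V(G,M^+)$ for $M\in\Mod A$ and $G\in\fmod A^{\op}$.

Take an injective resolution $E$ of $M$, and a resolution $P$ of $G$ by finitely
generated projective modules. Then $P^+$ is an injective resolution of $G^+$, and $E^+$
is a flat resolution of $M^+$, since $A$ is noetherian. Put $G_n=\Omega^nG$ and
$M_n=\Omega^{-n}M\subseteq E^n$. Under the isomorphism
$\Hom_A(M_n,G_n^+)\cong\Hom_{A^{\op}}(G_n,M_n^+)$, the maps which extend to $E^n$
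correspond to the maps which lift to $(E^n)^+$. By Lazard's theorem, the latter are the
maps which factor through a projective module. So
$V^{\mathrm{inj}}_n(M,G^+)\cong\uHom(G_n,M_n^+)$. A comparison map from a projective
resolution of $M^+$ to $E^+$ gives a morphism $\Omega^n(M^+)\to M_n^+$. It induces a
bijection on $\uHom(G_n,-)$, because by \eqref{tor} both groups are identified with
$\Tor_{n+1}^A(\Tr G_n,M^+)$. On both sides the transition maps are obtained by
extending morphisms one step along the resolutions. So these bijections commute with
them, and the claim follows.

By Proposition \ref{homfin} for $A^{\op}$, the system $V(G,M^+)$ is essentially
constant. Hence so is
$V^{\mathrm{inj}}(M,(G^{(J)})^+)\cong V^{\mathrm{inj}}(M,G^+)^J$. By Lemmas
\ref{gen}(2) and \ref{theta}, the cosyzygy functor is eventually fully faithful. Every
left module is of the form $\sigma X$ in $\Dsg(\Mod A^{\op})$, and $X^+$ is an acyclic
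complex of injective $A$-modules. So the image of $\sigma$ for $(\Mod A)^{\op}$, which
is thick, contains all modules $(G^{(J)})^+$. By Lemma \ref{gen}(2) it is the whole
category. Thus $\Inj A$ satisfies (TR).

Next, $S$ induces a triangle functor $\overline S:\Dsg(\Mod A)\to\Kac(\Inj A)$. By
\eqref{sums} and the compactness of $SG$, it is bijective on morphisms between
translates of modules from Lemma \ref{gen}(1). Hence it is fully faithful. Since
$\im q=\Dsg(\Mod A)$, the image of $\overline S$ consists of the objects $SM$ for
modules $M$, and so it is closed under coproducts. It is a triangulated subcategory
containing a set of compact generators. Therefore $\overline S$ is an equivalence.

All this applies to $\TT(A)$ as well. Using Theorem \ref{criterion} for $\Mod A$,
$(\Mod\TT(A))^{\op}$ and $(\Mod A)^{\op}$, we obtain
\begin{align*}
(\Kib/\Kb)(\Proj A)&\simeq\Dsg(\Mod\TT(A))\simeq\Kac(\Inj\TT(A))\\
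&\simeq\Db(\Mod\TT(A))/\Kb(\Inj\TT(A))\simeq(\Kib/\Kb)(\Inj A).\qedhere
\end{align*}
\end{proof}

\section{Commutative rings and examples}\label{secex}

For commutative rings we obtain a converse of the theorem of \cite{IKM}, with no
excellence hypothesis. A commutative noetherian ring is called Gorenstein if all its
localizations at prime ideals have finite self-injective dimension.

\begin{cor}\label{comm}
Let $R$ be a commutative noetherian ring.
\begin{enumerate}
\item $\pj R$ satisfies {\rm(TR)} if and only if $R$ is Gorenstein.
\item $\Proj R$ satisfies {\rm(TR)} if and only if $R$ is Gorenstein of finite Krull
dimension.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Assume (TR). As in the proof of Theorem \ref{noether}, $\Dsg(\fmod R)$ is
Hom-finite over $R$. Let $\mathfrak m$ be a maximal ideal and $\kappa=R/\mathfrak m$.
The localization of $\varinjlim V(\kappa,\kappa)$ at $\mathfrak m$ is the stable
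cohomology $\widehat{\Ext}{}^0_{R_{\mathfrak m}}(\kappa,\kappa)$, which is therefore
finite-dimensional. By \cite[Theorem 6.4]{AV}, this forces $R_{\mathfrak m}$ to be
Gorenstein.

Conversely, let $R$ be Gorenstein. Acyclic complexes over $\pj R$ are totally acyclic,
as can be checked locally. So $\sigma$ is fully faithful \cite{Bu,BJO}. Every finitely
generated module has finite Gorenstein dimension \cite{Go}, so $\sigma$ is dense.

(2) Assume (TR). By Corollary \ref{small} and (1), $R$ is Gorenstein, and (F1) bounds
the finite projective dimensions of modules. A prime ideal of height $h$ contains a
regular sequence of length $h$, and the quotient by this sequence has projective
dimension $h$. So $\dim R<\infty$. The converse is Remark \ref{IG}.
\end{proof}

The noncommutative situation is different. The Hom-finiteness in the following examples
is elementary or known, see \cite{C2,She}. What is new is that they satisfy all the
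conclusions of Theorem \ref{thmB}.

\begin{exmp}
Let $A$ be an artin algebra, put $L=A/\operatorname{rad}A$, and suppose that the
lengths of the modules $\Tor^A_n(L,L)$ are bounded. Then the minimal syzygies of $L$
have bounded length, as right and as left modules. Hence the modules
$\uHom(\Omega^aL,\Omega^bL)$ have bounded length, and their direct limits have finite
length. Since $L$ generates the singularity category on each side, Theorem
\ref{thmB}(3) holds. This applies to every Nakayama algebra, where the syzygy of a
uniserial module is uniserial or zero.
\end{exmp}

\begin{exmp}
Let $B$ be a finite-dimensional Iwanaga-Gorenstein algebra over a field $k$, let
$M\in\fmod B$, and put $A=\left(\begin{smallmatrix}k&M\\0&B\end{smallmatrix}\right)$.
One-point extensions and coextensions do not change the singularity category
\cite[Section 4]{C2}. So Theorem \ref{thmB}(3) holds for $A$. If $M$ has infinite
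projective dimension, then $A$ is not Iwanaga-Gorenstein \cite[Theorem 3.3]{C1}. Thus
there is no restriction on the growth of resolutions in the non-Gorenstein examples.
\end{exmp}

\begin{exmp}
Let $k$ be a field or $\mathbb Z$. Consider the quiver with vertices $1,2$, a loop $x$
at $1$ and an arrow $a:1\to2$. Let $A$ be its path algebra over $k$ modulo all paths of
length two. It has the basis $e_1,e_2,x,a$. On either side, the singularity category is
generated by the module $L$ of rank one at the vertex $1$, and $\Omega L\cong L$ in the
stable category. The identity generates the endomorphisms of $L$ over $k$. Hence
Theorem \ref{thmB}(3) holds.

Left multiplication by $x+a$ has kernel and image $kx\oplus ka$. So it defines an
acyclic complex $X=(\cdots\to A\to A\to A\to\cdots)$. Right multiplication by $x+a$ has
rank one, so $\Hom_A(X,A)$ is not acyclic. In particular $A$ is not Iwanaga-Gorenstein,
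and there is a nonzero morphism in $\Kib(\pj A)$ from $X$ to a bounded complex. Thus
$(\Kac(\pj A),\Kp(\pj A))$ is not a stable t-structure in $\Kib(\pj A)$, although its
image in $(\Kib/\Kb)(\pj A)$ is one.
\end{exmp}

\end{document}
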